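\documentclass[11pt]{amsart}

\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inj}{Inj}

\newcommand{\C}{\mathscr{F}}
\newcommand{\Cm}{\mathscr{F}^m}
\newcommand{\CS}{\mathscr{F}^S}
\newcommand{\CT}{\mathscr{F}^{\neg S}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfn}{\mathbf{n}}
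\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfo}{\mathbf{1}}

\title{Injective $\FI^m$-modules via coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zeng's theorem that, in characteristic $0$, the finitely generated indecomposable injective $\FI^m$-modules are external tensor products of indecomposable injective $\FI$-modules. The proof treats all $m$ at once and assumes no result on $\FI$-modules, not even the case $m=1$. Zeng's shift theorem is recovered as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Modules over the category $\FI$ of finite sets and injections were used by Church, Ellenberg and Farb \cite{CEF} to explain representation stability. In characteristic $0$, Sam and Snowden \cite{SamSnowden} determined the finitely generated indecomposable injective $\FI$-modules: they are the indecomposable projective modules and the finite dimensional indecomposable injective modules. A second proof, based on the coinduction functor, is due to Gan and Li \cite{GanLi}.

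For the product category $\FI^m$, studied in \cite{Gadish, LiYu}, the problem was solved by Zeng in two papers. The first \cite{Zeng1} uses coinduction to show that external tensor products of finitely generated injective $\FI$-modules are injective. The second \cite{Zeng2} shows that every finitely generated indecomposable injective module is such a product. It develops torsion and homology relative to a subset of the coordinates, proves a relative shift theorem, and then runs an induction on $m$ through the categories $\FI^m \times G$, where $G$ is a finite group. It also relies on \cite{Zeng1}, on the Noetherian property from \cite{LiYu}, and on the classification for $m=1$.

The purpose of this paper is to replace this whole chain of results by one direct argument.

\subsection{Main results}

Let $k$ be a field of characteristic $0$ and let $m \geqslant 1$. Write $[n] = \{1, \ldots, n\}$, and let $\C$ be the skeleton of $\FI$ with objects $n \in \N = \{0,1,\ldots\}$ and morphisms the injections $[n] \to [n']$. A \textit{module} over a category is a covariant functor from it to $k$-vector spaces. The \textit{external tensor product} is given by $(V \boxtimes W)(x,y) = V(x) \otimes_k W(y)$. For $n \in \N$ we have the $\C$-modules
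\[
M(n)(x) = k\Inj([n],[x]), \qquad E(n)(x) = \{\text{functions } \Inj([x],[n]) \to k\},
\]
where a morphism $\gamma$ acts on $M(n)$ by composition, and on $E(n)$ by $(\gamma \cdot \varphi)(\alpha) = \varphi(\alpha\gamma)$.

\begin{theorem} \label{thm:classification}
An $\Cm$-module is indecomposable and injective if and only if it is isomorphic to $I_1 \boxtimes \cdots \boxtimes I_m$ for some finitely generated indecomposable injective $\C$-modules $I_1, \ldots, I_m$. Up to isomorphism, the possible factors $I_i$ are exactly the indecomposable direct summands of the modules $M(n)$ and $E(n)$, $n \in \N$.
\end{theorem}

This contains the main theorem \cite[Theorem 1.2]{Zeng2}. There the $\Cm$-module is assumed to be finitely generated, whereas here finite generation is part of the conclusion.

The idea is to take coinvariants under the permutations that fix $1, \ldots, d$ in each coordinate, and to let some of the coordinates go to infinity. This gives exact functors $\Phi_\bfn$ indexed by $\bfn \in (\N \cup \{\infty\})^m$. The dual of $\Phi_\bfn$ is represented by an explicit external tensor product $Q_\bfn$, which is therefore injective. By Hilbert's basis theorem, finitely many $\Phi_\bfn$ suffice to detect all nonzero submodules of a given finitely generated module $V$. Hence $V$ embeds in a finite sum of modules $Q_\bfn$, and the Krull--Schmidt theorem finishes the proof. The only other inputs are Maschke's theorem, the fact that $\mathbb{Q}$ is a splitting field for the symmetric groups, and general facts about module categories.

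The other main result of \cite{Zeng2} is a shift theorem, which extends the characteristic $0$ case of theorems of Nagpal \cite{Nagpal} and of Li and Yu \cite{LiYu}. We do not need it for the classification. In Section \ref{sec:shift}, where its terms are defined, we deduce it from the same embedding.

\begin{theorem}[{\cite[Theorem 1.1]{Zeng2}}] \label{thm:shift}
If $V$ is a finitely generated $\Cm$-module and $\emptyset \neq S \subseteq [m]$, then $(\prod_{i \in S} \Sigma_i)^n V$ is $S$-semi-induced for all sufficiently large $n$.
\end{theorem}

Several ingredients have earlier sources. The graded module of coinvariants is the multigraded form of the functor $\Phi_a$ of \cite[Section 3.1]{CEF}. Lemma \ref{lem:finite} is a version of the arguments on weight and stability degree in that paper, and such arguments give the Noetherian property in \cite{CEF, GanLiEI, Gadish}. Stabilization and its relation to partial injections are studied by Djament and Vespa \cite[Sections 3 and 4]{DV}. The decomposition in Lemma \ref{lem:Q} is an instance of the structure theory of $\FI\sharp$-modules in \cite[Section 4.1]{CEF}. Pol and Strickland \cite{PS} use an exact colimit functor to prove that projectives are injective in a related setting. Our contribution is to use the functors $\Phi_\bfn$, with finite and infinite coordinates mixed, to obtain injectivity and the embedding together. We prove everything we need from these sources.

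\section{Preliminaries}

This section introduces the modules that occur in the classification, and the coinvariant functors.

\subsection{Some notations}

Put $\Nb = \N \cup \{\infty\}$ and $[\infty] = \{1,2,\ldots\}$. Objects of $\Cm$ are tuples $\bfa = (a_1, \ldots, a_m) \in \N^m$, and $\bfo_i$ is the $i$-th unit vector. We order $\Nb^m$ coordinatewise by $\preccurlyeq$. For objects $\bfa \preccurlyeq \bfb$, the \textit{standard inclusion} $\bfa \to \bfb$ consists of the inclusions $[a_i] \subseteq [b_i]$. We write $\Sym_n$ for the symmetric group and $U^*$ for the dual of a vector space $U$.

Set $M(\bfa) = \boxtimes_i M(a_i)$ and $E(\bfa) = \boxtimes_i E(a_i)$, so that $E(\bfa)(\bfx)$ is the space of functions on $\Cm(\bfx,\bfa)$. A module is \textit{finitely generated} if it is a quotient of a finite direct sum of modules $M(\bfa)$; its values are then finite dimensional. Yoneda's lemma gives
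\begin{equation} \label{eq:yoneda}
\Hom(M(\bfa), V) \cong V(\bfa), \qquad \Hom(V, E(\bfa)) \cong V(\bfa)^*,
\end{equation}
where $\ell \in V(\bfa)^*$ corresponds to the map sending $v \in V(\bfx)$ to the function $\alpha \mapsto \ell(\alpha \cdot v)$.

We use the Krull--Schmidt theorem in the following form (see \cite[Section 4]{Krause}): if modules $X_1, \ldots, X_r$ have local endomorphism rings, then every direct summand of $\bigoplus_j X_j$ is isomorphic to the direct sum of a subfamily of the $X_j$.

\subsection{Basic modules}

\begin{definition}
An $\Cm$-module is \textit{basic} if it is isomorphic to $I_1 \boxtimes \cdots \boxtimes I_m$, where each $I_i$ is an indecomposable direct summand of some $M(n_i)$ or $E(n_i)$.
\end{definition}

Each such $I_i$ is finitely generated, since $M(n_i)$ is cyclic and $E(n_i)$ is finite dimensional. Taking tensor products of generators, we see that basic modules are finitely generated.

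\begin{lemma} \label{lem:basic}
The modules $M(n)$ and $E(n)$ are finite direct sums of basic $\C$-modules. Every basic $\Cm$-module has endomorphism ring $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:yoneda}, both $\End M(n)$ and $\End E(n)$ are isomorphic to $k\Sym_n$, which is a product of matrix algebras over $k$. In such an algebra $1$ is a finite sum of orthogonal primitive idempotents, and $e(k\Sym_n)e \cong k$ for every primitive idempotent $e$. This proves the first statement, and the second one for $m=1$.

Now let $V$ and $W$ be modules with finite dimensional values and with endomorphism ring $k$, and let $f \in \End(V \boxtimes W)$. For each object $y$, the map $f(-,y)$ is an endomorphism of $V \otimes_k W(y)$, a finite sum of copies of $V$. So it equals $1 \otimes g_y$ for a unique linear endomorphism $g_y$ of $W(y)$. As $f$ is natural and $V \neq 0$, the maps $g_y$ form an endomorphism of $W$, which must be a scalar. Thus $\End(V \boxtimes W) = k$, and the second statement follows for any number of factors.
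\end{proof}

\subsection{Coinvariants}

Fix $d \in \N$. The groups $G_n$, the functors $\Phi_\bfn$ and the modules $Q_\bfn$ defined below depend on this choice.

For $n \in \Nb$, let $G_n$ be the group of permutations of $[n]$ that fix $[n] \cap [d]$ pointwise. For $\bfa \in \N^m$, put $G_\bfa = \prod_i G_{a_i} \subseteq \Aut(\bfa)$, and let
\[
\Phi_\bfa(V) = V(\bfa)_{G_\bfa}
\]
be the space of coinvariants of an $\Cm$-module $V$. If $\bfa \preccurlyeq \bfb$, then every element of $G_\bfa$ extends to an element of $G_\bfb$, so the standard inclusion induces a map $\Phi_\bfa(V) \to \Phi_\bfb(V)$. These maps make
\[
\Phi(V) = \bigoplus_{\bfa \in \N^m} \Phi_\bfa(V)
\]
an $\N^m$-graded module over $R = k[z_1, \ldots, z_m]$, where $\deg z_i = \bfo_i$. They also let us extend the definition to all $\bfn \in \Nb^m$ by
\[
\Phi_\bfn(V) = \varinjlim_{\bfa \in \N^m, \ \bfa \preccurlyeq \bfn} \Phi_\bfa(V).
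\]
Every $\Phi_\bfn$ is an exact functor, because directed colimits are exact, and so are coinvariants under a finite group in characteristic $0$.

\begin{lemma} \label{lem:finite}
Let $V$ be generated by finitely many elements, all lying at objects $\bfx \preccurlyeq (d, \ldots, d)$.
\begin{enumerate}
\item If $K$ is a subquotient of $V$ and $\Phi(K) = 0$, then $K = 0$.
\item The $R$-module $\Phi(V)$ is finitely generated.
\item There is $c \in \N$ such that $\Phi_\bfa(V) \to \Phi_{\bar\bfa}(V)$ is bijective for all $\bfa \in \N^m$, where $\bar\bfa$ is obtained from $\bfa$ by replacing each entry $a_i \geqslant c$ by $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V(\bfa)$ is spanned by the elements $\alpha \cdot v$, where $v \in V(\bfx)$ is one of the generators and $\alpha \in \Cm(\bfx,\bfa)$.

(1): Write $\alpha = \sigma\iota$ with $\sigma \in \Aut(\bfa)$ and $\iota$ the standard inclusion. Since all $x_i \leqslant d$, the group $G_\bfa$ fixes $\iota \cdot v$. So $V(\bfa)$ is generated, as a representation of $\Aut(\bfa)$, by its $G_\bfa$-fixed vectors. By Maschke's theorem $K(\bfa)$ is isomorphic to a quotient of $V(\bfa)$, so it has the same property. But $K(\bfa)^{G_\bfa} \cong \Phi_\bfa(K) = 0$, and hence $K(\bfa) = 0$.

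(2): Each component $\alpha_i$ takes at most $d$ values outside $[d]$. Hence there is $g \in G_\bfa$ such that each component of $g\alpha$ has image in $[2d]$. Since $\alpha \cdot v$ and $g\alpha \cdot v$ have the same class in $\Phi_\bfa(V)$, this class comes from $\Phi_\bfb(V)$, where $b_i = \min\{a_i, 2d\}$. So $\Phi(V)$ is generated by the finite dimensional spaces $\Phi_\bfb(V)$ with $\bfb \preccurlyeq (2d, \ldots, 2d)$.

(3): By (2) and Hilbert's basis theorem, $\Phi(V)$ is the cokernel of a graded map $F_1 \to F_0$ between finitely generated $\N^m$-graded free $R$-modules. Let $c$ be an upper bound for all entries of the degrees of their basis elements. If $a_i \geqslant c$, then multiplication by $z_i$ from degree $\bfa$ to degree $\bfa + \bfo_i$ is bijective on $F_1$ and on $F_0$, hence on $\Phi(V)$. Thus all transition maps between objects $\bfb$ with $\bfa \preccurlyeq \bfb \preccurlyeq \bar\bfa$ are bijective. These objects are cofinal in the colimit defining $\Phi_{\bar\bfa}(V)$.
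\end{proof}

\section{The injective modules $Q_\bfn$}

We now write down the modules that represent the duals of the functors $\Phi_\bfn$.

\begin{definition}
For $n \in \Nb$ and $x \in \N$, let $O_n(x)$ be the set of $G_n$-orbits on $\Inj([x],[n])$, and let $Q_n(x)$ be the space of functions $O_n(x) \to k$. Then $Q_n$ is an $\C$-module via $(\gamma \cdot \varphi)(\alpha) = \varphi(\alpha\gamma)$. For $\bfn \in \Nb^m$, put $Q_\bfn = Q_{n_1} \boxtimes \cdots \boxtimes Q_{n_m}$.
\end{definition}

To an injection $\alpha \colon [x] \to [n]$ attach the pair $(A,f)$, where $A = [d] \cap \alpha([x])$ and $f = \alpha^{-1}|_A \colon A \to [x]$. Two injections lie in the same $G_n$-orbit exactly when they have the same pair. For $n = \infty$, every pair consisting of a subset $A \subseteq [d]$ and an injection $f \colon A \to [x]$ occurs. In particular, $O_\infty(x)$ is finite, and it is the union of the chain $O_0(x) \subseteq O_1(x) \subseteq \cdots$.

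\begin{lemma} \label{lem:Q}
For $n \in \N$ we have $Q_n \subseteq E(n)$, with equality if $n \leqslant d$. Moreover,
\[
Q_\infty \cong \bigoplus_{A \subseteq [d]} M(|A|).
\]
\end{lemma}

\begin{proof}
For finite $n$, the module $Q_n$ consists of the $G_n$-invariant functions in $E(n)$, and $G_n$ is trivial if $n \leqslant d$.

For $A \subseteq [d]$ and an injection $f \colon A \to [x]$, define $\chi_{A,f} \in Q_\infty(x)$ by setting $\chi_{A,f}(\alpha) = 1$ if $\alpha(f(j)) = j$ for all $j \in A$, and $\chi_{A,f}(\alpha) = 0$ otherwise. Then $\gamma \cdot \chi_{A,f} = \chi_{A,\gamma f}$, so we obtain a homomorphism
\[
\bigoplus_{A \subseteq [d]} k\Inj(A,-) \longrightarrow Q_\infty, \qquad (A,f) \longmapsto \chi_{A,f}.
\]
The function $\chi_{A,f}$ is the sum of the indicator functions of the orbits $(B,g)$ with $B \supseteq A$ and $g|_A = f$. If the pairs are listed by increasing size of $A$, the matrix of our homomorphism at each $x$ is therefore unitriangular. Hence it is an isomorphism.
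\end{proof}

\begin{lemma} \label{lem:represent}
For $\bfn \in \Nb^m$ there is an isomorphism $\Hom(V, Q_\bfn) \cong \Phi_\bfn(V)^*$, natural in the $\Cm$-module $V$. In particular, $Q_\bfn$ is injective.
\end{lemma}

\begin{proof}
For $\bfa \in \N^m$, the module $Q_\bfa$ consists of the $G_\bfa$-invariant functions in $E(\bfa)$. Under \eqref{eq:yoneda}, a map $V \to E(\bfa)$ lands in $Q_\bfa$ exactly when the corresponding functional $\ell$ is $G_\bfa$-invariant. Thus $\Hom(V,Q_\bfa) \cong \Phi_\bfa(V)^*$, and these isomorphisms are compatible with restriction along standard inclusions.

In general, $Q_\bfn(\bfx)$ is the space of functions on the finite set $\prod_i O_{n_i}(x_i)$. This set is the directed union of the sets $\prod_i O_{a_i}(x_i)$ over all $\bfa \in \N^m$ with $\bfa \preccurlyeq \bfn$. So $Q_\bfn = \varprojlim_\bfa Q_\bfa$, and
\[
\Hom(V,Q_\bfn) \cong \varprojlim_\bfa \Hom(V,Q_\bfa) \cong \varprojlim_\bfa \Phi_\bfa(V)^* \cong \Phi_\bfn(V)^*.
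\]
The right hand side is an exact functor of $V$, so $Q_\bfn$ is injective.
\end{proof}

\begin{corollary} \label{cor:injective}
Every basic $\Cm$-module is injective.
\end{corollary}

\begin{proof}
Let $I_i$ be a summand of $M(n_i)$ or of $E(n_i)$ for $i \in [m]$, and take $d = \max_i n_i$. By Lemma \ref{lem:Q}, $I_i$ is a summand of $Q_\infty$ or of $Q_{n_i}$. So $\boxtimes_i I_i$ is a summand of one of the injective modules of Lemma \ref{lem:represent}.
\end{proof}

\section{The classification of indecomposable injective $\Cm$-modules}

It remains to see that there are enough basic modules; compare \cite[Section 4]{Zeng2}.

\begin{theorem} \label{thm:embedding}
Every finitely generated $\Cm$-module $V$ embeds in a finite direct sum of basic modules.
\end{theorem}

\begin{proof}
Choose $d$ so large that Lemma \ref{lem:finite} applies to $V$, and take $c$ as in statement (3) of that lemma. The tuples $\bar\bfa$ form the finite set $\Omega = \{0, \ldots, c-1, \infty\}^m$. Each space $\Hom(V,Q_{\bar\bfa}) \cong \Phi_{\bar\bfa}(V)^* \cong \Phi_\bfa(V)^*$ is finite dimensional. Choosing a basis of $\Hom(V,Q_\bfn)$ for each $\bfn \in \Omega$, we get a map
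\[
V \longrightarrow \bigoplus_{\bfn \in \Omega} Q_\bfn^{\oplus r_\bfn}, \qquad r_\bfn = \dim \Hom(V,Q_\bfn).
\]
By Lemma \ref{lem:Q}, the target embeds in a finite direct sum of basic modules. So it suffices to show that the kernel $K$ of this map is zero.

Let $\bfn \in \Omega$. Every map $K \to Q_\bfn$ extends to $V$, because $Q_\bfn$ is injective, and every map $V \to Q_\bfn$ vanishes on $K$ by construction. Hence $\Phi_\bfn(K)^* \cong \Hom(K,Q_\bfn) = 0$. Now for any $\bfa \in \N^m$, the composite
\[
\Phi_\bfa(K) \hookrightarrow \Phi_\bfa(V) \xrightarrow{\ \sim\ } \Phi_{\bar\bfa}(V)
\]
is injective and factors through $\Phi_{\bar\bfa}(K) = 0$. Thus $\Phi(K) = 0$, and $K = 0$ by Lemma \ref{lem:finite}(1).
\end{proof}

\begin{proof}[A proof of Theorem \ref{thm:classification}]
Basic modules are finitely generated. They are indecomposable by Lemma \ref{lem:basic} and injective by Corollary \ref{cor:injective}.

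Conversely, let $I$ be an indecomposable injective $\Cm$-module. We claim that $I$ is a summand of a finite direct sum of basic modules. If $I$ is finitely generated, this holds because the embedding of Theorem \ref{thm:embedding} splits. (For this, injectivity among finitely generated modules is enough.) In general, choose a nonzero finitely generated submodule $V \subseteq I$ and embed it in a finite direct sum $B$ of basic modules. The injective hull of $V$ is a nonzero summand of $I$, so it is $I$, and it is also a summand of the injective module $B$. This proves the claim. By Lemma \ref{lem:basic} and the Krull--Schmidt theorem, $I$ is basic.

So the indecomposable injective $\Cm$-modules are exactly the basic ones. This statement, together with its special case $m=1$, is the theorem.
\end{proof}

\section{The shift theorem} \label{sec:shift}

The classification is now complete, and this section is devoted to Theorem \ref{thm:shift}. We first recall its terms from \cite{Zeng2}.

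The \textit{shift functor} $\Sigma_i$ is precomposition with the endofunctor of $\Cm$ that adds one new point to the $i$-th set. For $m=1$ we write $\Sigma$. Given a nonempty subset $S \subseteq [m]$ with complement $\neg S$, write $\Cm = \CS \times \CT$. A finitely generated $\Cm$-module is \textit{$S$-induced} if it has the form
\[
(\bfx,\bft) \longmapsto M(\bfs)(\bfx) \otimes_{k\Aut(\bfs)} U(\bft)
\]
for an object $\bfs$ of $\CS$ and an $(\Aut(\bfs) \times \CT)$-module $U$. A module is \textit{$S$-semi-induced} if it has a finite filtration with $S$-induced quotients.

\begin{lemma} \label{lem:resolution}
Let $V$ be a finitely generated $\Cm$-module.
\begin{enumerate}
\item Every submodule of $V$ is finitely generated.
\item There is an exact sequence $0 \to V \to B^0 \to \cdots \to B^q \to 0$ in which each $B^p$ is a finite direct sum of basic modules.
\end{enumerate}
\end{lemma}

\begin{proof}
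(1): Take $d$ as in Lemma \ref{lem:finite}. By that lemma and exactness of $\Phi$, a strictly ascending chain of submodules of $V$ gives a strictly ascending chain in the Noetherian $R$-module $\Phi(V)$. So the chain is finite.

(2): Give a basic $\C$-module the \textit{height} $h = (0,n)$ if it is a summand of $E(n)$, and $h = (1,n)$ if it is a summand of $M(n)$. Order heights lexicographically. By \eqref{eq:yoneda}, $\Hom(M(a),M(b))$ and $\Hom(E(a),E(b))$ vanish for $a<b$. Also $\Hom(E(a),M(b)) = 0$ for all $a$ and $b$, since $E(a)$ vanishes at large objects while all morphisms act injectively on $M(b)$. So a nonzero map $I \to J$ of basic $\C$-modules forces $h(J) \leqslant h(I)$; in particular, $h$ is well defined. If $h(J) = h(I)$, the map is invertible by Schur's lemma for $k\Sym_n$.

For a basic $\Cm$-module put $h(\boxtimes_i I_i) = (h(I_1), \ldots, h(I_m))$. This lies in $\N^{2m}$, which is well ordered lexicographically. Let $f \colon I \to J$ be a nonzero map of basic $\Cm$-modules. Fixing all coordinates but the $i$-th at suitable values shows that $\Hom(I_i,J_i) \neq 0$, so $h(J_i) \leqslant h(I_i)$ for every $i$. If all of these are equalities, then $I \cong J$, and $f$ is invertible by Lemma \ref{lem:basic}. Hence $h(J) < h(I)$ whenever $f$ is nonzero and not invertible.

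Now take a minimal injective resolution $0 \to V \to B^0 \to B^1 \to \cdots$. Theorem \ref{thm:embedding}, Corollary \ref{cor:injective} and the Krull--Schmidt theorem show, step by step, that each $B^p$ is a finite direct sum of basic modules. Fix such decompositions, and let $J$ be one of the summands of $B^{p+1}$. The image of $B^p \to B^{p+1}$ is essential, so it meets $J$. Hence some summand $I$ of $B^p$ has a nonzero component $I \to J$. The kernel of $B^p \to B^{p+1}$ is essential, so it meets $I$, and this component is not invertible. Thus $h(J) < h(I)$. The largest height occurring in $B^p$ therefore decreases strictly with $p$, and the resolution is finite.
\end{proof}

\begin{proof}[A proof of Theorem \ref{thm:shift}]
Put $T = \prod_{i \in S} \Sigma_i$. Sorting injections by the point, if any, that is sent to the new point gives $\Sigma M(a) \cong M(a) \oplus M(a-1)^{\oplus a}$. Hence the exact functor $T$ preserves finite generation. Also $\Sigma^n E(a) = 0$ for $n>a$. It follows that for a basic module $I$ and all large $n$, the $\CS$-module $(T^nI)(-,\bft)$ is finitely generated projective, possibly zero, for every object $\bft$ of $\CT$.

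Take $n$ so large that this holds for all summands of the resolution in Lemma \ref{lem:resolution}(2), and put $W = T^nV$. For each $\bft$, the exact sequence
\[
0 \to W(-,\bft) \to (T^nB^0)(-,\bft) \to \cdots \to (T^nB^q)(-,\bft) \to 0
\]
splits, starting from the right. So $W(-,\bft)$ is finitely generated projective. By Lemma \ref{lem:basic} and the Krull--Schmidt theorem, it is a direct sum of summands of the modules $M(\bfs)$. Each summand of $M(\bfs)$ is cut out by an idempotent of $k\Aut(\bfs)$, so
\begin{equation} \label{eq:slice}
W(-,\bft) \cong \bigoplus_\bfs M(\bfs) \otimes_{k\Aut(\bfs)} U_{\bfs,\bft}
\end{equation}
for some representations $U_{\bfs,\bft}$ of $\Aut(\bfs)$.

Choose $e$ such that $W$ is generated at objects with all entries at most $e$. List the objects of $\CS$ with all entries at most $e$ as $\bfs_1, \ldots, \bfs_r$, in such a way that $\bfs_l \preccurlyeq \bfs_j$ implies $l \leqslant j$. Let $W^j \subseteq W$ be the submodule generated by the spaces $W(\bfs_l,\bft)$ with $l \leqslant j$ and $\bft$ arbitrary. Then $0 = W^0 \subseteq \cdots \subseteq W^r = W$.

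For each $\bft$, the $\CS$-module $W^j(-,\bft)$ is the submodule of $W(-,\bft)$ generated by the values at $\bfs_1, \ldots, \bfs_j$. The term of \eqref{eq:slice} indexed by $\bfs$ is generated at $\bfs$ and vanishes at $\bfx$ unless $\bfs \preccurlyeq \bfx$. So $W^j(-,\bft)$ is the sum of the terms indexed by $\bfs_1, \ldots, \bfs_j$. Consequently, for $L = W^j/W^{j-1}$, the homomorphism of $\Cm$-modules
\[
M(\bfs_j) \otimes_{k\Aut(\bfs_j)} L(\bfs_j,-) \longrightarrow L, \qquad \alpha \otimes u \longmapsto (\alpha,\mathrm{id}) \cdot u,
\]
is bijective at every $\bft$. As $L$ is finitely generated by Lemma \ref{lem:resolution}(1), it is $S$-induced. Hence $W$ is $S$-semi-induced.
\end{proof}

\end{document}
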